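\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EA}{\mathsf{EA}}
\newcommand{\PRA}{\mathsf{PRA}}
\newcommand{\ISig}{\mathsf{I}\Sigma_1}
\newcommand{\ILM}{\mathsf{ILM}}
\newcommand{\Halt}{\mathrm{Halt}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\lex}{\le_{\mathrm{lex}}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\pv}{\mathsf{p}}
\renewcommand{\phi}{\varphi}

\title{Segment Semantics for $\Pi_1$-Conservativity over\\ Elementary and Primitive Recursive Arithmetic}
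\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the logics of $\Pi_1$-conservativity of elementary arithmetic and of primitive recursive arithmetic. Each is the logic of an explicit class of finite frames, obtained by enriching the segments of flat Heyting-Lewis semantics. The two logics are distinct proper extensions of $\ILM$. Both are decidable, and neither is finitely axiomatisable.
\end{abstract}

\section{Introduction}

Provability logic has several extensions with a binary modality that compares theories. One of them reads $A\rhd B$, over a base theory $T$, as saying that every $\Pi_1$-consequence of $T+B$ follows from $T+A$. The principles that $T$ verifies under this reading form its \emph{logic of $\Pi_1$-conservativity} $\Lambda(T)$. Over Peano arithmetic the relation coincides with interpretability, whose logic is $\ILM$~\cite{Ber90,Sha88}. H\'ajek and Montagna~\cite{HM90} proved that $\Lambda(T)=\ILM$ for sound extensions of $\ISig$. Japaridze~\cite{Jap94} simplified their proof, and Beklemishev and Visser~\cite{BV05} showed that parameter-free $\Pi_1$-induction is enough.

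Elementary arithmetic $\EA$ and primitive recursive arithmetic $\PRA$ are not covered by these results. They have $\Pi_2$ axioms, and by a theorem of Zambella and Mints, if two $\Pi_2$-axiomatised theories have the same $\Pi_1$-consequences, then so does their union. This suggests the principle
\[
 (\z)\qquad (P\rhd Q)\wedge(Q\rhd P)\to P\rhd(P\wedge Q)
\]
for modal formulas $P,Q$ that always express $\Pi_2$ sentences. Beklemishev and Visser~\cite{BV05} adapted the theorem to prove that $\Lambda(\PRA)$ properly extends $\ILM$. B\'ilkov\'a, de Jongh and Joosten~\cite{BJJ09} describe Zambella's principle as the only additional principle known. To our knowledge, no characterisation or decision procedure has been found since for either $\Lambda(\PRA)$ or $\Lambda(\EA)$; see~\cite{BV06} for a survey of problems in the area.\footnote{Over these theories interpretability is a different relation, and we do not study it. For $\PRA$ its logic lies strictly below $\ILM$~\cite{IJ12}.}

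The difficulty is that the Solovay functions used for $\ILM$ converge because a certain rank decreases. Our theories cannot prove that a decreasing sequence stabilises. A countermodel must therefore say what is true when the function moves forever, and the modal language cannot express all the data needed for this.

We solve the problem with an idea from de Groot and Litak's semantics for flat Heyting-Lewis logic~\cite{GL26}. They replace a world by a cluster of \emph{segments}, each with its own set of successors, and let the binary modality quantify over the cluster. In arithmetic, a segment describes the worlds consistent with some $\Sigma_1$ sentence. Since segments are separate objects, we can attach the missing data to them: a segment will also record which segments its successors retain in the limit (Section~\ref{sec:sem}).

We prove that $\Lambda(\EA)$ and $\Lambda(\PRA)$ are the logics of two classes of finite frames of this kind, and that they are decidable (Theorem~\ref{thm:main}). The first logic is shared by all finite levels of the usual hierarchy between $\EA$ and $\PRA$. Soundness uses a canonical frame and Robinson's finite forcing~\cite{BR70} (Section~\ref{sec:sound}). Completeness uses a Solovay function~\cite{Sol76} that need not converge (Section~\ref{sec:comp}). Its two kinds of moves are modelled on Japaridze's~\cite{Jap94}. Its divergent runs are controlled by lexicographic signatures, as in the theory of parity games~\cite{EJ91}.

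Finally, we show that $\ILM\subsetneq\Lambda(\EA)\subsetneq\Lambda(\PRA)$ and that neither new logic has a finite axiomatisation (Section~\ref{sec:zam}). It turns out that $\z$ itself belongs to neither, although weaker forms of it do. Remark~\ref{rem:z} compares this with the literature.

\section{Conservativity, modally and arithmetically}

This section fixes notation and lists the known results that we use.

\subsection{The modal language}

Modal formulas are built from proposition letters using Boolean connectives and $\rhd$. We put $\Box A:=\neg A\rhd\bot$, $\Diamond A:=\neg\Box\neg A$ and $A\equiv B:=(A\rhd B)\wedge(B\rhd A)$. A \emph{logic} is closed under modus ponens, necessitation and substitution. The logic $\ILM$ extends the provability logic $\mathsf{GL}$ with
\begin{gather*}
\Box(A\to B)\to A\rhd B,\qquad (A\rhd B)\wedge(B\rhd C)\to A\rhd C,\\
(A\rhd C)\wedge(B\rhd C)\to(A\vee B)\rhd C,\qquad A\rhd B\to(\Diamond A\to\Diamond B),\\
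\Diamond A\rhd A,\qquad A\rhd B\to(A\wedge\Box C)\rhd(B\wedge\Box C).
\end{gather*}

\subsection{The theories}

We formulate $\EA$ with symbols for the elementary functions. Its axioms are then universal, and bounded formulas are equivalent to open ones. Let $F_0(x)=2^x$, and let $F_{i+1}(x)$ be the result of applying $F_i$ to $x$ exactly $x+1$ times. The relation $F_i(x)=y$ is elementary in $i,x,y$. Put
\[
 \EA_j:=\EA+\forall x\exists y\,F_j(x)=y,\qquad \PRA:=\bigcup_j\EA_j,
\]
so that $\EA_0$ is $\EA$. \emph{Throughout, $T$ is some $\EA_j$ or $\PRA$.} These theories are sound and have $\Pi_2$ axioms.

In arithmetical formulas, $\Box$ and $\Diamond$ denote ordinary provability and consistency over $T$. Free variables of a coded formula are read universally under $\Box$ and existentially under $\Diamond$. The sentence $\eta\rhd\zeta$ says that $\Diamond(\eta\wedge\sigma)\to\Diamond(\zeta\wedge\sigma)$ for every $\Sigma_1$ sentence $\sigma$. A \emph{realisation} $*$ sends proposition letters to sentences and commutes with all connectives, including $\rhd$. We define
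\[
 \Lambda(T):=\{\phi\mid T\vdash\phi^*\text{ for every realisation }*\}.
\]

We freely use $\Sigma_1$-completeness and L\"ob's theorem inside $\EA$. We fix an elementary predicate $\Sat$ such that $\EA$ proves $\Box(\sigma\leftrightarrow\exists z\,\Sat(\sigma,z))$ for all $\Sigma_1$ sentences $\sigma$, uniformly in $\sigma$. We also need two theorems, both provable in $\PRA$.

\medskip\noindent
\textbf{Herbrand's theorem}, in the midsequent form given by cut elimination (see~\cite{HP93} for formalised cut elimination). Let $\gamma$ be open, and let $\Delta$ be a finite set of formulas $\forall u\exists v\,\theta$ with $\theta$ open. Parameters are allowed, and $u,v$ are possibly empty tuples. If $\Delta\cup\{\gamma\}$ is logically inconsistent, then so is some conjunction
\begin{equation}\label{eq:herb}
 \gamma\wedge\theta_1(t_1,y_1)\wedge\dots\wedge\theta_N(t_N,y_N).
\end{equation}
Here $\forall u\exists v\,\theta_i\in\Delta$, the $t_i$ are terms, and $y_i$ consists of variables that do not occur in $\Delta$, in $t_i$ or in earlier conjuncts.

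\medskip\noindent
\textbf{Parsons' theorem} (see~\cite{Bek96,IJ12} for its formalisation). Let $\iota$ be a sentence axiomatising $\ISig$. Every $\Pi_2$-consequence of $\PRA+\iota$ is provable in $\PRA$.

\section{Segment semantics}\label{sec:sem}

We first define a class of frames for $\ILM$, and then add the conditions that correspond to $\EA$ and $\PRA$.

\subsection{Segment frames}

\begin{definition}\label{def:frame}
A \emph{segment frame} has a finite nonempty set $W$ of \emph{worlds} and a finite poset $(S,\le)$ of \emph{segments}. Each world $w$ has a set $O(w)\subseteq S$. Each segment $s$ has a set $U(s)\subseteq W$ of \emph{successors} and, for every $a\in U(s)$, a set $s[a]\subseteq O(a)$. If $s'\le s$, we require that $U(s')\subseteq U(s)$ and that $s[a]\subseteq s'[a]$ for all $a\in U(s')$.

Put $R[w]:=\bigcup_{s\in O(w)}U(s)$. For $G\subseteq S$, call $s$ \emph{minimal for $a$ in $G$} if it is a minimal element of $\{s'\in G\mid a\in U(s')\}$. We further require:
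\begin{itemize}
\item[(F1)] if $a\in U(s)$, then $R[a]\subseteq U(s)\setminus\{a\}$;
\item[(F2)] if $s$ is minimal for $a$ in $O(w)$ and $b\in U(s)$, then $R[b]\subseteq R[a]$ and $s[b]\subseteq s[a]$.
\end{itemize}
A \emph{model} adds a valuation on $W$. Boolean connectives are classical, and
\[
 w\Vdash A\rhd B\quad\text{iff}\quad
 \text{every $s\in O(w)$ with a successor satisfying $A$ has one satisfying $B$.}
\]
A formula is \emph{valid} on a frame if it holds at every world under every valuation.
\end{definition}

\begin{remark}
This is the flat semantics of~\cite{GL26} with a symmetric preorder. The points are the pairs $(w,s)$ with $s\in O(w)$, together with one point without successors for each $w$. Points over the same world form a cluster, and $(w,s)$ sees the clusters of the worlds in $U(s)$. Then $A\rhd B$ is the strict implication from $\neg B$ to $\neg A$. Iwata and Kurahashi~\cite{IK21} use a clause of the same shape with open sets in place of segments. The sets $s[a]$ are new, and play no part in the truth definition.
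\end{remark}

\begin{proposition}\label{prop:ilm}
Every segment frame validates $\ILM$.
\end{proposition}
\begin{proof}
The modality $\Box$ is interpreted by $R$, which is transitive and irreflexive by (F1). The first four axioms for $\rhd$ are immediate, and the fifth follows from (F1). For the last, let $w\Vdash A\rhd B$, $s\in O(w)$, and let $a\in U(s)$ satisfy $A\wedge\Box C$. Choose $s'\le s$ minimal for $a$ in $O(w)$. Some $b\in U(s')$ satisfies $B$, and $b\Vdash\Box C$ by (F2).
\end{proof}

\subsection{Limits}

One may think of $s[a]$ as the set of segments that survive in the union of a generic chain of models of $a$. The next conditions say where such a union can be found.

\begin{definition}
A \emph{limit} of $(s,a)$ is a world $l$ with $O(l)=s[a]$ and $R[l]=R[a]$. A world $w$ is \emph{closed} if $U(s)$ contains a limit of $(s,a)$ whenever $s$ is minimal for $a$ in $O(w)$. A \emph{companion} of $w$ is a closed world $w'$ with $O(w)\subseteq O(w')$ and $R[w]=R[w']$. A \emph{region} is $W$ or a set of the form $U(s)$.

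A \emph{limit frame} is a segment frame that satisfies
\begin{itemize}
\item[(F3)] if $s$ is minimal for $a$ in $O(w)$, then every region containing $w$ contains a limit of $(s,a)$.
\end{itemize}
It is \emph{strong} if it also satisfies
\begin{itemize}
\item[(F4)] every region containing $w$ contains a companion of $w$.
\end{itemize}
\end{definition}

Thus a world of a limit frame need not see its own limits, but every world that sees it does. Example~\ref{ex:G} illustrates these notions.

\section{Canonical frames and soundness}\label{sec:sound}

In this section we turn an arithmetical counterexample into a finite frame. Fix a modal formula $\phi$, its set $\Phi$ of subformulas, and a realisation $*$.

\subsection{Types and profiles}

For $\Gamma\subseteq\Phi$, let $\Gamma^*$ be the conjunction of the $A^*$ with $A\in\Gamma$ and the $\neg A^*$ with $A\in\Phi\setminus\Gamma$. In a model of $T$, the \emph{level} is the number of sets $\Gamma$ such that $\Diamond\Gamma^*$. The sentence ``the level is at least $n$'' is $\Pi_1$.

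\begin{definition}
By recursion on $n\le2^{|\Phi|}$ we define finitely many $n$-segments $s$ and $n$-types $a$, together with sentences $\chi_s$ and $\alpha_a$.
\begin{enumerate}
\item An \emph{$n$-segment} $s$ consists of the number $n$, a set $U(s)$ of types of level below $n$, and a set $s[a]$ of $m$-segments for each $m$-type $a\in U(s)$.
\item The arithmetical formula ``the open formula $\gamma$ has \emph{profile} $s$'' says that, for each $m<n$ and each $m$-type $a$,
\[
 a\in U(s)\ \leftrightarrow\ \Diamond(\alpha_a\wedge\gamma),
\]
and that, if $a\in U(s)$, then for each $m$-segment $s'$,
\[
 s'\in s[a]\ \leftrightarrow\ \text{there is a term $t$ with }
 \Box\bigl(\alpha_a\wedge\gamma\to\forall v\,\neg\theta_{s'}(t,v)\bigr).
\]
\item The sentence $\chi_s$ says that the level is $n$ and some open formula has profile $s$. It is $\Sigma_2$, and we write it as $\exists u\forall v\,\neg\theta_s(u,v)$ with $\theta_s$ open.
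\item An \emph{$n$-type}, or type of level $n$, is a triple $a=(n,\Gamma_a,O(a))$, where $\Gamma_a\subseteq\Phi$ and $O(a)$ is a set of $n$-segments. The sentence $\alpha_a$ says that the level is $n$, that $\Gamma_a^*$ holds, and that $O(a)$ consists of exactly those $n$-segments $s$ for which $\chi_s$ holds.
\end{enumerate}
The \emph{canonical frame} has as worlds the types $w$ for which $T+\alpha_w$ is consistent, and $S:=\bigcup_{w\in W}O(w)$. Put $s'\le s$ if both are $n$-segments for the same $n$, $U(s')\subseteq U(s)$, and $s[a]\subseteq s'[a]$ for all $a\in U(s')$. A proposition letter is true at $w$ if it belongs to $\Gamma_w$.
\end{definition}

The theory $T$ proves that exactly one $\alpha_w$ with $w\in W$ holds. In a model of $T+\alpha_w$, every open formula, standard or not, has exactly one profile in $O(w)$. If $\Box(\gamma'\to\gamma)$, then the profile of $\gamma'$ lies below that of $\gamma$. Moreover, $R[w]$ consists of the types $c$ of smaller level with $\Diamond\alpha_c$.

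For an $m$-type $a\in W$, let $\mu_a$ say that the level is $m$ and that $R[a]$ is the set of types $c$ of level below $m$ with $\Diamond\alpha_c$. This is a conjunction of $\Sigma_1$ and $\Pi_1$ sentences, and $T\vdash\alpha_a\to\mu_a$.

Suppose that $s$ is minimal for $a$ in $O(w)$. Reasoning in $T+\alpha_w$, choose $\gamma_0$ with profile $s$. A \emph{condition} is an open formula $\gamma$ such that $\Box(\gamma\to\gamma_0)$ and $\Diamond(\alpha_a\wedge\gamma)$. The profile of a condition belongs to $O(w)$, lies below $s$ and has $a$ as a successor. By minimality,
\begin{equation}\label{eq:cond}
 \text{every condition has profile }s.
\end{equation}

\begin{lemma}\label{lem:can}
The canonical frame is a segment frame. For $A\in\Phi$ and $w\in W$ we have $w\Vdash A$ iff $A\in\Gamma_w$.
\end{lemma}
\begin{proof}
Work in a model of $T+\alpha_w$, and let $n$ be its level. Suppose that $\gamma$ has profile $s\in O(w)$ and that $a\in U(s)$. Since $\Diamond(\alpha_a\wedge\gamma)$, we have $a\in W$. If $s'\in s[a]$, then $\Diamond(\alpha_a\wedge\chi_{s'})$, so $s'\in O(a)$.

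For (F1), let $c\in R[a]$ and let $\sigma$ be the existential closure of $\gamma$. Then $\Diamond(\sigma\wedge\Diamond\alpha_c)$. By $\Sigma_1$-completeness we get $\Diamond\Diamond(\sigma\wedge\alpha_c)$, and hence $\Diamond(\sigma\wedge\alpha_c)$. Since $c$ has smaller level than $a$, it belongs to $U(s)\setminus\{a\}$.

For (F2), let $s$ be minimal for $a$ and let $b\in U(s)$. Every $\Pi_1$ formula $\forall v\,\neg\theta$ provable from $\alpha_b\wedge\gamma_0$ is provable from $\alpha_a\wedge\gamma_0$. Otherwise $\gamma_0\wedge\theta(y)$, with $y$ fresh, would be a condition inconsistent with $\alpha_b$, contrary to~\eqref{eq:cond}. This gives $s[b]\subseteq s[a]$. If $c\in R[b]$, apply it to the $\Pi_1$ sentence ``$\Diamond\alpha_c$, and the level exceeds that of $c$''. This sentence is then not refuted by $\alpha_a$, so $c\in R[a]$.

The second claim is proved by induction on $A$. Suppose that $\Diamond(\Gamma^*\wedge\sigma)$, with $\sigma\in\Sigma_1$. L\"ob's theorem and the provability of $\sigma\to\Box\sigma$ give $\Diamond(\Gamma^*\wedge\sigma\wedge\Box\neg\Gamma^*)$. As refutable sentences are provably refutable, $\Gamma^*\wedge\sigma$ is consistent with the level being below $n$. Hence, for $B\in\Phi$ and $\gamma$ with profile $s$, we have $\Diamond(B^*\wedge\gamma)$ iff $B\in\Gamma_a$ for some $a\in U(s)$. Every $\Sigma_1$ sentence is the existential closure of an open formula, so this settles the case of $\rhd$. The other cases are immediate.
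\end{proof}

\subsection{Generic limits}

Let $s$ be minimal for the $m$-type $a$ in $O(w)$. Let $\lambda$ be the conjunction of $\mu_a$, the sentences $\chi_{s'}$ for $s'\in s[a]$, and the sentences $\neg\chi_{s'}$ for all other $m$-segments $s'$. Every $l\in W$ for which $\alpha_l\wedge\lambda$ is consistent with $T$ is a limit of $(s,a)$. The first item below is a form of Mints' argument~\cite{BV05}.

\begin{lemma}\label{lem:generic}
With $\gamma_0$ as above:
\begin{enumerate}
\item $T+\iota+\alpha_w$ proves $\Diamond(\lambda\wedge\gamma_0)$;
\item $T$ proves $\alpha_w\rhd\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Reason in $T+\alpha_w$. For each $s'\in s[a]$ choose a term $t_{s'}$ as in the definition of the profile of $\gamma_0$. Let $\Delta$ consist of the following $\Pi_2$ formulas, which together imply $\lambda$:
\begin{itemize}
\item the axioms of $T$ and the conjuncts of $\mu_a$;
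\item $\forall v\,\neg\theta_{s'}(t_{s'},v)$, for $s'\in s[a]$;
\item $\forall u\exists v\,\theta_{s'}(u,v)$, for the other $m$-segments $s'$.
\end{itemize}
Call $\forall u\exists v\,\theta$ \emph{dense} if $\gamma\wedge\theta(t,y)$ is a condition whenever $\gamma$ is a condition, $t$ consists of terms and $y$ is fresh. Every $\Pi_2$ formula provable from $\alpha_a\wedge\gamma_0$ is dense. This covers the first two kinds, and also all true $\Sigma_1$ sentences. If a formula of the third kind were not dense, we would have $\Box(\alpha_a\wedge\gamma\to\forall v\,\neg\theta_{s'}(t,v))$ for some condition $\gamma$. By~\eqref{eq:cond} this gives $s'\in s[a]$, which is false. So all members of $\Delta$ are dense.

(1) Suppose that $\lambda\wedge\gamma_0$ is refutable in $T$. Then a finite part of $\Delta\cup\{\gamma_0\}$ is logically inconsistent, and we obtain an inconsistent conjunction~\eqref{eq:herb} beginning with $\gamma_0$. By density and $\Pi_1$-induction, each of its initial parts is consistent with $\alpha_a$. This is a contradiction.

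(2) We replace induction by forcing. Write formulas using $\neg,\wedge,\forall$. For each formula $\eta$ we define an arithmetical formula saying that a condition $\gamma$ \emph{forces} $\eta$, with terms assigned to the free variables of $\eta$:
\begin{itemize}
\item $\gamma$ forces an atomic $\eta$ iff $\Box(\alpha_a\wedge\gamma\to\eta)$;
\item $\gamma$ forces $\neg\eta$ iff no condition $\gamma'$ with $\Box(\gamma'\to\gamma)$ forces $\eta$;
\item $\gamma$ forces $\eta\wedge\zeta$ iff it forces both, and forces $\forall u\,\eta(u)$ iff it forces $\eta(t)$ for all terms $t$.
\end{itemize}
By recursion on an open formula $\eta$ one proves that the first clause holds for $\eta$ as well. For negation, use that $\gamma\wedge\eta$ is a condition unless $\Box(\alpha_a\wedge\gamma\to\neg\eta)$. Thus we have a Kripke model with constant domain in which atoms are stable under double negation. It follows as usual that forcing is closed under classical logic with equality, and that no condition forces a contradiction. The clauses also show that every dense formula is forced. So $\gamma_0$ forces $\lambda$, each axiom of $T$, and each true $\Sigma_1$ sentence.

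None of this uses induction inside $T+\alpha_w$: the proofs are written out separately for each formula and each inference, and their size is elementary in that of the formulas concerned. We therefore have an elementary transformation, verifiable in $\EA$, which takes a $T$-proof of $\neg(\lambda\wedge\sigma)$, with $\sigma\in\Sigma_1$, to a proof in $T+\alpha_w+\sigma$ that a condition forces a contradiction. This yields a $T$-proof of $\neg(\alpha_w\wedge\sigma)$, as required.
\end{proof}

\begin{proposition}\label{prop:sound}
If $T\nvdash\phi^*$, then $\phi$ fails on a limit frame, which is strong if $T=\PRA$. The size of this frame is bounded by a computable function of $\phi$.
\end{proposition}
\begin{proof}
A model of $T+\neg\phi^*$ satisfies some $\alpha_w$ with $\phi\notin\Gamma_w$, so the canonical frame refutes $\phi$ by Lemma~\ref{lem:can}. The number of all types and segments can be computed from $\phi$.

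To verify (F3) and (F4) we use the following observation. Suppose that $T\vdash\alpha_w\rhd\bigvee_{v\in Z}\alpha_v$, where no $v\in Z\subseteq W$ has larger level than $w$. Then every region containing $w$ meets $Z$. For the region $W$, evaluate the sentence in $\mathbb N$. For a region $U(s')$ with $s'\in O(x)$, evaluate it in a model of $T+\alpha_x$ and apply it to a formula with profile $s'$.

Now (F3) follows from Lemma~\ref{lem:generic}(2), with $Z$ the set of worlds consistent with $\lambda$. For (F4), let $T=\PRA$ and let $\xi$ be the $\Sigma_2$ sentence $\mu_w\wedge\bigwedge_{s\in O(w)}\chi_s$. Parsons' theorem gives $T\vdash\alpha_w\rhd(\xi\wedge\iota)$. If $\alpha_{w'}$ is consistent with $\xi\wedge\iota$, then $w'$ has the level of $w$, $R[w']=R[w]$ and $O(w')\supseteq O(w)$. Also $w'$ is closed, by Lemma~\ref{lem:generic}(1). So every such $w'$ is a companion of $w$, and the observation applies.
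\end{proof}

\section{Arithmetical completeness}\label{sec:comp}

We now embed frames into arithmetic. Fix a model on a limit frame, which we assume to be strong if $T=\PRA$, and a world $w_0$. Section~\ref{sec:sig} introduces signatures, and Section~\ref{sec:walk} uses them to define a walk on $W$. Section~\ref{sec:ends} assigns a world to the walk whether or not it converges. Section~\ref{sec:truth} proves the truth lemma.

\subsection{Nests and signatures}\label{sec:sig}

Fix a linear order on $W$, and a linear order on $S$ extending $\le$. The latter induces a lexicographic order $\lex$ on sequences of equal length. A \emph{bound} is a segment or the symbol $\infty$. By convention $U(\infty)=W$, every segment lies below $\infty$, and every set of segments counts as containing $\infty$.

\begin{definition}
A \emph{nest for $a$} is a finite, possibly empty sequence $O(w_1)\subseteq\dots\subseteq O(w_n)$ with $R[w_i]=R[a]$ for all $i$. Let $\nu$ be a nest for $a$, let $\beta$ be a bound, and let $b\in U(\beta)\cap R[a]$. Let $O_1,\dots,O_j$ be the members of $\nu$ that contain $\beta$. Put $s_0:=\beta$, and let $s_i$ be the first segment in $O_i$ with $s_i\le s_{i-1}$ and $b\in U(s_i)$. The \emph{signature} and the \emph{derived nest} of $b$ are
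\[
 \sig(\beta,\nu,b):=(s_1,\dots,s_j),\qquad \der(\beta,\nu,b):=(s_1[b],\dots,s_j[b]).
\]
\end{definition}

The segment $s_i$ exists: $s_{i-1}$ is a candidate unless it is $\infty$, and in that case we use $b\in R[a]$.

\begin{lemma}\label{lem:sig}
In this situation:
\begin{enumerate}
\item Replacing $\nu$ by a prefix replaces the signature and the derived nest by prefixes, whose length does not depend on $b$.
\item Each $s_i$ is minimal for $b$ in $O_i$, and $(s_1[b],\dots,s_j[b],O(b))$ is a nest for $b$. Worlds with the same signature have the same derived nest.
\item If $j>0$ and $c\in U(s_j)$, then $c\in U(\beta)\cap R[a]$, $R[c]\subseteq R[b]$ and $\sig(\beta,\nu,c)\lex\sig(\beta,\nu,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear. In (2), minimality holds because the linear order extends $\le$. The sets $s_i[b]$ increase with $i$, and by (F3) each is $O(l)$ for some $l$ with $R[l]=R[b]$. The last claim follows from (F2). In (3), the first claim is clear and the second is (F2). If the two signatures agree before position $i$, then $s_i$ is a candidate for $c$, since $U(s_j)\subseteq U(s_i)$. This gives the inequality.
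\end{proof}

\subsection{The walk}\label{sec:walk}

The \emph{walk} is a sequence of \emph{entries} $0,1,2,\dots$, at most one of which is added at each time. Entry $m$ has a time $\tau_m$, a world $a_m$, a \emph{pointer} $p_m$ with $-1\le p_m<m$, and a nest $\nu_m$ for $a_m$. Informally, the nest lists guesses for the set of segments of the final world. The pointer names the earlier entry whose guesses govern the present position.

Some entries are \emph{moves}, and the others are \emph{idle}. A move is the \emph{start}, a \emph{jump} or a \emph{step}, and it carries a \emph{tag}; the three kinds have disjoint sets of tags. By the diagonal lemma, the definition of the walk may refer to the formula
\[
 \Halt(b,x):\quad\text{there is a last move, and it has world $b$ and tag $x$.}
\]

The start and each jump begin a new \emph{epoch}. A jump also \emph{completes} the previous epoch, and its tag is a pair $(k,s)$, where $k$ is an entry of that epoch and $s\in S$. This divides the completed epoch into two \emph{blocks}. For its entries $q<k$ we put $\beta_q:=\infty$, and for its entries $q\ge k$ we put $\beta_q:=s$. For entries $q\le p$ of completed epochs, define
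\[
 L_q:=U(\beta_q)\cap R[a_q],\qquad \sig_{q,p}(b):=\sig(\beta_q,\kappa(q,p),b)\quad(b\in L_q).
\]
Here $\kappa(q,p)$ is the longest common prefix of $\nu_q,\dots,\nu_p$ if $q$ and $p$ lie in the same block, and is empty otherwise.

\begin{definition}\label{def:walk}
The walk has no entries until the first time $t$ such that $\neg\Halt(w_0,0)$ has a $T$-proof $\le t$. It then makes the start, with world $w_0$, pointer $-1$, empty nest and tag $0$.

At a later time $t$, let $n-1$ be the last entry, with world $a$ and pointer $p$. Use the first applicable rule below, resolving any remaining choices in a fixed order.
\begin{description}
\item[Jump.] Suppose that $k$ lies in the current epoch, that $\nu_q$ has a last set containing $s$ for all $k\le q<n$, that $b\in U(s)$, and that $\neg\Halt(b,(k,s))$ has a proof $\le t$. Add a move with world $b$, pointer $n-1$, empty nest and tag $(k,s)$.
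\item[Step.] Suppose that $0\le q<p$ and $b\in L_q$, that
\[
 R[b]\subseteq R[a]\quad\text{and}\quad\sig_{q,p}(b)\lex\sig_{q,p}(a),
\]
and that $\neg\Halt(b,\sigma)$ has a proof $\le\tau_q$ for a $\Sigma_1$ sentence $\sigma\le t$ with $\exists z\le t\,\Sat(\sigma,z)$. Take $q$ least. Add a move with world $b$, pointer $q$, nest $\der(\beta_q,\kappa(q,p),b)$ and tag $\sigma$.
\item[Idle.] Let the last move have time $r$ and nest $\nu$. Its \emph{grade} is $c:=\tau_{p+1}$, so $c\le r$. An idle entry keeps the world $a$ and the pointer $p$. It is a \emph{tick}, with nest $(\nu,O(a))$, or a \emph{pause}, with nest $(\nu,O(a),O(a'))$.

If $T=\EA_j$, add a tick if $t=F_j(\tau_{n-1})$, and add nothing otherwise.

If $T=\PRA$, add a tick if $t=F_i(r)$ for some $i<c$, and add a pause otherwise. Here $a'$ is the first companion of $a$ in $U(s)$, where $s$ is the last segment of $\sig(\beta_p,\nu_p,a)$. If this signature is empty, use $L_p$ in place of $U(s)$. If $p=-1$, use $W$.
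\end{description}
\end{definition}

All searches are bounded, so the walk up to time $t$ is an elementary function of $t$.

\begin{lemma}\label{lem:basic}
$T$ proves that the walk is well defined and has the following properties.
\begin{enumerate}
\item The sets $R[a_m]$ decrease with $m$, strictly at jumps. There are at most $|W|$ epochs, and nests have length at most $2|W|$.
\item The sets $L_q$ decrease with $q$, and each is a union of regions.
\item If $p_m\ge0$, then $p_m$ lies in an earlier epoch than $m$, and $a_m\in L_{p_m}$. Within an epoch the pointer changes exactly at steps, where it decreases.
\item If the walk starts, then it has no last entry.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1)--(3) together by bounded induction on time. For a jump $n$ with tag $(k,s)$, condition (F1) gives $R[a_n]\subsetneq U(s)\subseteq R[a_q]$ whenever $k\le q<n$. So $L_q=U(s)$ on this block, and all later sets $L_{q'}$ lie inside $U(s)$. If $\beta_q=\infty$, then $L_q=R[a_q]$. Each new epoch increases the length of nests by at most two. Lemma~\ref{lem:sig}(2) shows that the new sequences are nests, and the companions exist by (F4). The remaining claims can be read off from the rules.
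\end{proof}

\subsection{Ends and the limit of the walk}\label{sec:ends}

In this subsection we reason in $T$ and assume that the walk has started. A \emph{cut} is a nonempty definable initial segment $I$ of the entries that is closed under successor. Its \emph{lower neighbourhoods} are the sets $\{m\in I\mid m\ge m_0\}$ with $m_0\in I$. If $I$ omits some entry, its \emph{upper neighbourhoods} are the sets $\{m\notin I\mid m\le m_0\}$ with $m_0\notin I$. An \emph{end} is a cut together with one of these two families. A property holds \emph{eventually} at an end if it holds throughout some neighbourhood, and \emph{frequently} if it holds somewhere in each.

Given an entry $k$, an end is eventually strictly above $k$ or eventually strictly below it. So it eventually lies in a single epoch, and in a single block if that epoch is completed.

Suppose that moves, and hence steps, are frequent at an end $e$ with cut $I$. Their pointers then approach an end $e'$ in an earlier epoch. Explicitly, let $m$ range over the epoch of $e$.
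\begin{itemize}
\item If $e$ is a lower end, then $e'$ is the upper end of $\{q\mid q<p_m\text{ for all }m\in I\}$.
\item If $e$ is an upper end, then $e'$ is the lower end of $\{q\mid q\le p_m\text{ for some }m\notin I\}$.
\end{itemize}
These classes are cuts because steps are frequent. Each neighbourhood of $e'$ contains $p_m$ eventually at $e$. Conversely, as $m$ ranges over the steps in a neighbourhood of $e$, the intervals $[p_m,p_{m-1}]$ cover a neighbourhood of $e'$. To see this, locate by bounded search the step at which the pointer drops below a given $q$.

Let $e_0$ be the lower end of the class of all entries, and put $e_{i+1}:=e_i'$ for as long as moves are frequent at $e_i$. The epochs decrease, so this stops at some $e_h$ with $h<|W|$. A neighbourhood of $e_h$, and a final part of its cut, consist of idle entries following a single move. We call it the \emph{resting move}. All these ends are given by finitely many fixed formulas, so induction on $i$ requires no induction in $T$.

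\begin{lemma}\label{lem:ends}
For each $i\le h$ there is a nonempty nest $\nu^i$ which, at $e_i$, is eventually a prefix of $\nu_m$ and frequently equal to $\nu_m$. Let $G_i$ be its last set.
\begin{enumerate}
\item Let $b$ be the world of the resting move. Then $G_h=O(b)$ if ticks are frequent at $e_h$. Otherwise $G_h=O(b')$, where $b'$ is the companion used in the pauses.
\item If $i<h$, then $\sig(\beta_{p_m},\nu^{i+1},a_m)$ is eventually constant and nonempty at $e_i$. Its last segment $s^i$ is minimal in $G_{i+1}$ for a world $b^i$ with $s^i[b^i]=G_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use downward induction on $i$. For $i=h$ the claims follow from the idle rule. Let $i<h$, put $\nu:=\nu^{i+1}$, and let $\beta$ be the bound of the block of $e_{i+1}$.

Neighbourhoods are intervals. So, eventually at $e_i$, the nest $\nu$ is a prefix of $\kappa(p_m,p_{m-1})$ for each step $m$. By the step rule and Lemma~\ref{lem:sig}(1), the signature $\sig(\beta,\nu,a_m)$ does not increase from one entry to the next. By bounded induction it is monotone on a neighbourhood of $e_i$. Its values come from a fixed finite set, so it is eventually constant.

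Some $q$ in the block has $\nu_q=\nu$, so $G_{i+1}$ contains $\beta$. Thus the signature is nonempty and its last segment is chosen in $G_{i+1}$. By Lemma~\ref{lem:sig}(2), the nest $\der(\beta,\nu,a_m)$ also has an eventual value $\nu^i$, and (2) holds.

Eventually the nest of every step extends $\nu^i$. As steps are frequent, the same is true of idle entries. Finally, the intervals $[p_m,p_{m-1}]$ frequently contain some $q$ with $\nu_q=\nu$. For such a step $\kappa(p_m,p_{m-1})=\nu$, so $\nu_m=\nu^i$.
\end{proof}

\begin{definition}
We define a world $\Lim$ with $O(\Lim)=G_0$. If $h=0$, it is $b$ or $b'$, according to the two cases of Lemma~\ref{lem:ends}(1). If $h>0$, consider the worlds $l$ with $O(l)=G_0$. If one of them lies in $U(s^0)$, take the first such. Otherwise take the first one that lies in every $L_q$ containing any of them. It exists because the sets $L_q$ form a chain.
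\end{definition}

Since $G_0$ occurs in $\nu_m$ for all large $m$, we have $R[\Lim]=R[a_m]$ for all large $m$. The sentence $\Lim=w$ is understood to assert that the walk starts. Let $\Fin(b,x)$ say that $\Halt(b,x)$ holds and there is no last tick. It implies $\Lim=b$.

\subsection{The truth lemma}\label{sec:truth}

The next lemma isolates the role of the ticks. It is the only place where the proof divides into the cases $\EA_j$ and $\PRA$.

\begin{lemma}\label{lem:clock}
$T$ proves that, for all $k$, $b$ and $x$:
\begin{enumerate}
\item $\Box(\text{if there is a last move, then its grade exceeds }k)$;
\item $\Box(\text{if the walk starts and ticks are frequent at $e_h$, then the resting move has grade}>k)$;
\item $\Box\neg\Fin(b,x)\to\Box\neg\Halt(b,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A move with world $b$ and tag $x$ is made only if $\neg\Halt(b,x)$ has a proof bounded by its grade. List all proofs $\le k$ of sentences of this form. By $\Sigma_1$-completeness, $T$ proves that a last move of grade $\le k$ would falsify the conclusion of one of them. Combining this with the listed proofs gives the required proof, which is elementary in $k$.

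(2) Let $T=\PRA$. A move of grade $\le k$ is followed by at most $k$ ticks before the next move. But if ticks are frequent at $e_h$, we can choose $k+1$ of them one after another, by a proof elementary in $k$.

Let $T=\EA_j$, and argue under $\Box$. Let $J$ be the class of numbers bounded by $\tau_m$ for some $m$ in the cut of $e_h$. On a final part of this cut we have $\tau_{m+1}=F_j(\tau_m)$. So $J$ is an initial segment closed under $F_j$, and relativisation to $J$ interprets $T$. Within $J$ the resting move is the last move. Relativising the proof from (1), which is an elementary operation, shows that its grade exceeds $k$.

(3) For $\EA_j$ the two sentences are provably equivalent. Let $T=\PRA$. Let the $\Pi_1$ formula $H(r,c)$ say that the last move has time $r$, grade $c$, world $b$ and tag $x$. By assumption, finitely many axioms of $\PRA$ are inconsistent with $H(r,c)$ and
\[
 \forall u\exists v\,\bigl(v>u\wedge\exists i<c\ F_i(r)=v\bigr).
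\]
Take an inconsistent conjunction~\eqref{eq:herb} with trivial $\gamma$, and replace its variables other than $r,c,y_1,\dots,y_N$ by $0$. By primitive recursion on $i$ we find numbers $2\le k_1\le\dots\le k_N$ and $\PRA$-proofs of
\[
 H(r,c)\wedge c>k_i\ \to\ \exists y_1,\dots,y_i\le F_{k_i}(r)\ \bigwedge_{n\le i}\theta_n(t_n,y_n).
\]
Instances of universal formulas need no witness. Any other conjunct asks for a value $F_j(t_i)$, or for a value $F_{i'}(r)>t_i$ with $i'<c$. Since $c\le r$, all arguments of $t_i$ are at most $F_{k_{i-1}}(r)$, where $k_0:=2$. The usual majorisation estimates give, primitive recursively, an index $k_i$ and a proof that $F_{k_i}(r)$ exceeds $F_j(t_i)$, respectively $t_i$. In the second case $F_{k_i}(r)$ is itself a witness.

For $i=N$ we obtain a proof of $H(r,c)\to c\le k_N$. Together with (1), it refutes $\Halt(b,x)$.
\end{proof}

\begin{lemma}\label{lem:inner}
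$T$ proves that, for every entry $k$, the following is provable: the epoch of $k$ is completed, $\Lim\in L_k$, and all sufficiently large $m$ satisfy
\[
 p_m>k\quad\text{and}\quad\sig_{k,p_m}(\Lim)\lex\sig_{k,p_m}(a_m).
\]
\end{lemma}
\begin{proof}
We argue under $\Box$. By $\Sigma_1$-completeness, the entries up to $k+1$ are the same as outside. Each of our finitely many cuts contains the numeral $k+1$, by $k+1$ uses of closure under successor. So each $e_i$ is eventually above $k$. We apply Lemma~\ref{lem:clock}(1,2) with the numeral $\tau_{k+1}$, noting that a move of grade above $\tau_{k+1}$ has pointer above $k$.

\smallskip\noindent\emph{Case $h=0$.}
The last move has some world $b$ and a pointer $p>k$. So the epoch of $k$ is completed, and $b\in L_p\subseteq L_k$. If $\Lim=b$, we are done. If $\Lim=b'$, the claims follow from the choice of $b'$ and Lemma~\ref{lem:sig}(1,3). Indeed, $\kappa(k,p)$ is a prefix of $\nu_p$, and it is empty unless $\beta_k=\beta_p$.

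\smallskip\noindent\emph{Case $h>0$.}
For $i<h$, the pointers at $e_i$ approach $e_{i+1}$, so they eventually exceed $k$. Hence the epoch of $k$ is completed, and $U(s^i)\subseteq L_k$ by Lemmas~\ref{lem:sig}(3) and~\ref{lem:basic}(2).

If ticks are frequent at $e_h$, then the resting move has pointer above $k$. Its world $b$ then lies in $L_k$ and has $O(b)=G_h$. If not, then $G_h=O(b')$ with $b'$ closed, so $U(s^{h-1})$ contains a world $l$ with $O(l)=G_{h-1}$. Moreover, if $L_k$ contains a world whose set of segments is $G_{i+1}$, then it contains one whose set is $G_i$. This follows from (F3) and Lemma~\ref{lem:ends}(2), as $L_k$ is a union of regions. Thus $L_k$ contains a world $l$ with $O(l)=G_0$, and so $\Lim\in L_k$.

It remains to compare signatures. If $e_1$ does not lie in the block of $k$, then $\kappa(k,p_m)$ is empty for large $m$. Suppose that it does. No entry of an earlier epoch exceeds $k$. Hence $h=1$, and the resting move does not have pointer above $k$, so ticks are not frequent at $e_1$. By the previous paragraph and the definition of $\Lim$, we get $\Lim\in U(s^0)$. Lemma~\ref{lem:sig}(3) gives
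\[
 \sig(\beta_k,\nu^1,\Lim)\lex\sig(\beta_k,\nu^1,a_m)
\]
for large $m$. The interval $[k,p_m]$ includes a neighbourhood of the upper end $e_1$, so it contains an entry with nest $\nu^1$. Therefore $\kappa(k,p_m)$ is a prefix of $\nu^1$, and Lemma~\ref{lem:sig}(1) applies.
\end{proof}

Define a realisation by $\pv^*:=\bigvee_{w\Vdash\pv}\Lim=w$.

\begin{lemma}\label{lem:truth}
If $w\Vdash A$, then $T\vdash\Lim=w\to A^*$. If $w\nVdash A$, then $T\vdash\Lim=w\to\neg A^*$.
\end{lemma}
\begin{proof}
We use induction on the formula. Only the case $A\rhd B$ needs an argument. Reason in $T$ and assume $\Lim=w$, so that the last set of $\nu^0$ is $O(w)$.

\smallskip\noindent\emph{Case $w\nVdash A\rhd B$.}
Take $s\in O(w)$ and $b\in U(s)$ such that $b\Vdash A$ and no world in $U(s)$ satisfies $B$. Choose $k$ in the last epoch such that $\nu^0$ is a prefix of $\nu_q$ for all $q\ge k$. Nests increase, so $s$ belongs to the last set of each such $\nu_q$. Let $\sigma$ be the $\Sigma_1$ sentence saying that some jump has tag $(k,s)$.

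Provably, $\sigma$ implies $L_k\subseteq U(s)$. So Lemma~\ref{lem:inner} and the induction hypothesis give $\Box\neg(B^*\wedge\sigma)$. Suppose that also $\Box\neg(A^*\wedge\sigma)$. Then $\Box\neg\Fin(b,(k,s))$, and hence $\Box\neg\Halt(b,(k,s))$ by Lemma~\ref{lem:clock}(3). The jump rule would then apply at some later time, although $k$ lies in the last epoch. Thus $\sigma$ witnesses $\neg(A^*\rhd B^*)$.

\smallskip\noindent\emph{Case $w\Vdash A\rhd B$.}
Suppose that $\Box\neg(B^*\wedge\sigma)$, with $\sigma\in\Sigma_1$. If $b\Vdash B$, then $\Fin(b,\sigma)$ provably implies $B^*\wedge\sigma$. By Lemma~\ref{lem:clock}(3), each of these finitely many $b$ has a proof of $\neg\Halt(b,\sigma)$. Choose $k$ such that $\nu_k=\nu^0$ and $\tau_k$ bounds these proofs.

Now argue under $\Box$, assuming $A^*\wedge\sigma$. Put $l:=\Lim$. Then $l\Vdash A$, and $l\in L_k$ by Lemma~\ref{lem:inner}. The last set of $\nu_k$ is $O(w)$, and it contains $\beta_k$. So $\sig(\beta_k,\nu_k,l)$ ends in a segment $s\in O(w)$ with $l\in U(s)$. Choose $b\in U(s)$ with $b\Vdash B$. By Lemmas~\ref{lem:sig} and~\ref{lem:inner}, we have $b\in L_k$, and all large $m$ satisfy
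\[
 p_m>k,\qquad R[b]\subseteq R[l]=R[a_m],\qquad
 \sig_{k,p_m}(b)\lex\sig_{k,p_m}(l)\lex\sig_{k,p_m}(a_m).
\]
So $k$, $b$ and $\sigma$ meet the requirements of the step rule at all sufficiently late times. No jumps are made at such times, so a step with pointer at most $k$ is made. This contradicts the first inequality. Hence $\Box\neg(A^*\wedge\sigma)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\phi$ be a modal formula.
\begin{enumerate}
\item For every $j$, we have $\phi\in\Lambda(\EA_j)$ if and only if $\phi$ is valid on all limit frames.
\item We have $\phi\in\Lambda(\PRA)$ if and only if $\phi$ is valid on all strong limit frames.
\end{enumerate}
Both logics are decidable.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:sound} gives the implications from right to left. Conversely, suppose that $w_0\nVdash\phi$ in a model on a frame of the relevant class.

If $T$ proved $\neg\Halt(w_0,0)$, the walk would start in $\mathbb N$. By Lemma~\ref{lem:basic} it would have a last move there, say with world $b$ and tag $x$. Then $\Halt(b,x)$ would be true and refutable in $T$, contrary to soundness. So $T+\Halt(w_0,0)$ is consistent. By Lemma~\ref{lem:clock}(3), which is true in $\mathbb N$, so is $T+\Fin(w_0,0)$. This theory proves $\Lim=w_0$, and hence $\neg\phi^*$ by Lemma~\ref{lem:truth}. Thus $\phi\notin\Lambda(T)$.

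To decide whether $\phi\in\Lambda(T)$, inspect the frames of the relevant class up to the size given by Proposition~\ref{prop:sound}.
\end{proof}

\section{Zambella's principle and finite axiomatisability}\label{sec:zam}

We now use the frames to compare the logics. Call a formula \emph{positive} if it is built with $\wedge$ and $\vee$ from formulas $A\rhd B$ and $\Diamond A$. Realisations of positive formulas are $\Pi_2$. For positive $P,Q$ we consider $\z$ and two weakenings of it:
\begin{align*}
 (\z)\quad& (P\equiv Q)\to P\rhd(P\wedge Q),\\
 (\z_\Box)\quad& \Box(P\equiv Q)\to\Box\bigl(P\rhd(P\wedge Q)\bigr),\\
 (\z_\Diamond)\quad& \bigl((P\equiv Q)\wedge\Diamond P\bigr)\rhd(P\wedge Q).
\end{align*}

\begin{lemma}\label{lem:z}
Limit frames validate $\z_\Diamond$, and strong limit frames validate $\z_\Box$.
\end{lemma}
\begin{proof}
Suppose that $w\Vdash P\equiv Q$ and that $s'\in O(w)$ has a successor satisfying $P$. Take $s\le s'$ minimal in $O(w)$ with this property, and $a,b\in U(s)$ with $a\Vdash P$ and $b\Vdash Q$. Then $s$ is minimal for $a$, and also for $b$ because $w\Vdash Q\rhd P$. By (F2), a limit $l$ of $(s,a)$ satisfies $O(l)\subseteq O(a)\cap O(b)$ and $R[l]=R[a]=R[b]$. So $l$ inherits the positive formulas true at $a$ or $b$, and $l\Vdash P\wedge Q$.

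With (F3) this gives $\z_\Diamond$. It also shows that $\z$ holds at closed worlds. Suppose that $x\Vdash\Box(P\equiv Q)$ in a strong frame, and let $w\in R[x]$. Then $w$ has a companion $w'\in R[x]$, which satisfies $P\rhd(P\wedge Q)$. Since $O(w)\subseteq O(w')$, so does $w$.
\end{proof}

\begin{example}\label{ex:G}
For $n\ge2$, the frame $\mathfrak G_n$ has worlds $c_1,\dots,c_n$, $b_1,\dots,b_n$, $l$, $w$, $w'$ and $x$. We identify its segments with their sets of successors and order them by inclusion. They are
\begin{gather*}
 C=\{c_1,\dots,c_n\},\qquad C_i=C\setminus\{c_i\},\qquad D_v=C\cup\{v\}\quad(v=b_1,\dots,b_n,l),\\
 Y=C\cup\{b_1,\dots,b_n\},\qquad Z=Y\cup\{l,w,w'\}.
\end{gather*}
Put
\begin{gather*}
 O(c_i)=\emptyset,\qquad O(b_i)=\{C,C_i\},\qquad O(l)=\{C\},\qquad O(w)=\{C,Y\},\\
 O(w')=\{C,Y,D_{b_1},\dots,D_{b_n}\},\qquad O(x)=\{C,Z,D_l,D_{b_1},\dots,D_{b_n}\}.
\end{gather*}
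Let $D_v[v]=O(v)$, $Y[b_i]=\{C\}$ and $Z[w]=Z[w']=O(w)$, and let all other sets $s[a]$ be empty.

The conditions of Definition~\ref{def:frame} hold by inspection. Every world other than $w$ is closed. The limit that $w$ fails to see is $l$, and $w'$ is a companion of $w$. The regions containing $w$ are $Z$ and $W$, and both contain $l$ and $w'$. So $\mathfrak G_n$ is a strong limit frame. Deleting $w'$ leaves a limit frame. Deleting $l$ and $D_l$ instead leaves a segment frame $\mathfrak G_n^-$.

Make $\pv_i$ true at $c_i$ only, and put
\[
 P:=\Diamond\top\wedge\Box\Box\bot\wedge(\top\rhd\pv_1),\qquad
 Q:=\Diamond\top\wedge\Box\Box\bot\wedge\bigwedge_{i=2}^n(\top\rhd\pv_i).
\]
Then $P$ holds exactly at $b_2,\dots,b_n,l$, and $Q$ holds exactly at $b_1,l$. So $w$ satisfies $P\equiv Q$ and $\Diamond P$, but not $P\rhd(P\wedge Q)$. Thus $\z$ fails at $w$. After deleting $w'$, all successors of $x$ satisfy $P\equiv Q$, so $\z_\Box$ fails at $x$. In $\mathfrak G_n^-$ no world satisfies $P\wedge Q$, so $\z_\Diamond$ fails at $x$.
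\end{example}

\begin{theorem}\label{thm:strict}
We have $\ILM\subsetneq\Lambda(\EA)\subsetneq\Lambda(\PRA)$, and some instance of $\z$ is not in $\Lambda(\PRA)$.
\end{theorem}
\begin{proof}
Combine Proposition~\ref{prop:ilm}, Theorem~\ref{thm:main}, Lemma~\ref{lem:z} and Example~\ref{ex:G}.
\end{proof}

\begin{theorem}
No logic $\Lambda$ with $\Lambda(\EA)\subseteq\Lambda\subseteq\Lambda(\PRA)$ can be axiomatised using finitely many proposition letters. In particular, no such logic is finitely axiomatisable.
\end{theorem}
\begin{proof}
Let $\phi\in\Lambda(\PRA)$ contain at most $k$ letters, and let $n>2^k$. We claim that $\mathfrak G_n^-$ validates $\phi$. Given a valuation, choose $i\ne j$ such that $c_i$ and $c_j$ agree on the letters of $\phi$. Extend the valuation to $\mathfrak G_n$ by treating $l$ like $b_i$.

By induction on formulas in these letters, $c_i$ agrees with $c_j$, $l$ agrees with $b_i$, and each world of $\mathfrak G_n^-$ satisfies the same formulas in both models. For the case of $\rhd$, observe that the same formulas are satisfied somewhere in $C_i$ as in $C$, in $D_l$ as in $D_{b_i}$, and in $Z$ as in $Z\setminus\{l\}$. Since $\mathfrak G_n$ validates $\phi$, the claim follows.

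The formulas valid on $\mathfrak G_n^-$ form a logic. It contains all members of $\Lambda$ with at most $k$ letters, but omits an instance of $\z_\Diamond$, which belongs to $\Lambda$.
\end{proof}

\begin{remark}\label{rem:z}
In~\cite{BJJ09} the finitary proof of Zambella's theorem is said to be formalisable given superexponentiation, so that the resulting principle applies to $\PRA$. By our results this is correct for $\z_\Box$, which suffices for the conclusion $\Lambda(\PRA)\ne\ILM$ of~\cite{BV05}. It is not correct for the plain implication $\z$. The proof uses induction along a Herbrand conjunction, as in Lemma~\ref{lem:generic}(1).

Here is a direct check that $\PRA$ does not prove Zambella's theorem. Take a nonstandard element $c$ of a model of true arithmetic, and let $M$ consist of the elements below some $F_i(c)$ with $i$ standard. Then $M\models\PRA+\Diamond\top$. In $M$, define by diagonalisation a process with states $0$ and $1$, and let $H_j$ be the $\Pi_2$ sentence saying that it is in state $j$ at arbitrarily late times. It begins in state $0$ with rank $c$. It passes to state $j$ and a smaller rank $i$ once it has computed $F_i(c)$, found a proof of $H_j\to\neg\sigma$ below this number, and verified the $\Sigma_1$ sentence $\sigma$.

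Since $c$ is a numeral in the sense of $M$, it is provable there that the process stops, and so $\Box\neg(H_0\wedge H_1)$. For standard $i$, the argument of Lemma~\ref{lem:clock}(1) gives a proof that the final rank exceeds $i$. Every proof in $M$ lies below such an $F_i(c)$, so $\Box(H_j\to\neg\sigma)$ implies $\Box\neg\sigma$. Thus $M$ regards both $H_0$ and $H_1$ as $\Pi_1$-conservative over $\PRA$, and their conjunction as inconsistent.
\end{remark}

\section{Conclusions and future work}

We have characterised $\Lambda(\EA)$ and $\Lambda(\PRA)$ by finite frames, using segments to store information about limits. Our decision procedure is not elementary, and we leave the exact complexity open. Both logics are recursively axiomatisable because they are decidable, but we have not found a transparent infinite list of axioms. It would also be interesting to determine which formulas have only true realisations. Since $\mathbb N$ satisfies induction, we expect the answer to involve limit frames with a closed root.

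\end{document}
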